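\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
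\newcommand{\bx}{\mathbf{x}}
\newcommand{\tp}{\tilde p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\title[Optimal growth and an Egorov theorem for Pauli--Fierz]{Optimal growth of fluctuations and an Egorov theorem for the Pauli--Fierz dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Pauli--Fierz model as $\hbar\to0$, with a charge distribution in $H^{3/2-\sigma}$, $1/2\le\sigma\le1$. For initial states concentrated near one classical configuration, Jougla and Leopold bounded the fluctuations around the Newton--Maxwell solution by $Ce^{ct^2}\hbar^{1/2}$. We replace $t^2$ by $t^\gamma$, where $\gamma=(5-2\sigma)/(6-4\sigma)\in[1,3/2]$, and prove that for two or more particles this exponent is optimal for every $\sigma$. We also remove the concentration hypothesis, by proving an Egorov theorem in operator norm with an explicit power of $\hbar$. The power is $\hbar^{1/2}$ if the charge distribution lies in $H^\zeta$ for some $\zeta>2$.
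\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Extended classical charges and their radiation field are described by the Newton--Maxwell equations. The quantum counterpart of this system is the Pauli--Fierz model, and the correspondence principle asserts that the former is the limit of the latter as $\hbar\to0$. This was proved for coherent states in \cite{Knowles}, and for general states, without a rate, in \cite{AFH}. Jougla and Leopold \cite{JL} obtained an explicit rate. Their error grows like $e^{ct^2}$, and their initial states are concentrated at scale $\hbar^{1/2}$ around a point of phase space, or are mixtures of coherent states.

This article addresses both restrictions, with no further hypothesis on the charge distribution. First, we determine the optimal dependence on time. One might expect it to be $e^{ct}$. This is true at one end of the admissible range of regularities and false in the rest of it. Second, we prove a quantitative correspondence for states with no concentration property, including superpositions and entangled states.

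\medskip
\noindent\textbf{Newton--Maxwell equations.}
We use the units of \cite{JL}. There are $N\geq1$ particles of mass $1/2$, with a real and even charge distribution $\kappa$ whose unitary Fourier transform is $\hat\kappa$. Let $\hh=L^2(\R^3;\C^2)$. We write $k$ for $(k,\lambda)$ in arguments of elements of $\hh$, and include the sum over $\lambda=1,2$ in $\int\dd k$. Let $\epsilon_1(k),\epsilon_2(k),k/|k|$ be a real orthonormal frame. For $g,\alpha\in\hh$ and $y\in\R^3$ put
\[
g_y=e^{-ik\cdot y}g,\qquad \phi_\alpha(g)=2\Ree\ps{g}{\alpha},\qquad
\bG=(G^1,G^2,G^3)=\frac{\hat\kappa(k)}{\sqrt{2|k|}}\,\epsilon_\lambda(k).
\]
The smeared vector potential, electric field and magnetic tensor are
\[
\mathbb A^\ell_\alpha(y)=\phi_\alpha(G^\ell_y),\qquad
\mathbb E^\ell_\alpha(y)=\phi_\alpha(-i|k|G^\ell_y),\qquad
F^{\ell m}_\alpha=\partial_\ell\mathbb A^m_\alpha-\partial_m\mathbb A^\ell_\alpha .
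\]
All of them have the form $\phi_\alpha(g_y)$, with $g$ in the finite set
\[
\cG=\big\{G^\ell,\ -i|k|G^\ell,\ -i(k^\ell G^m-k^mG^\ell)\ :\ \ell,m=1,2,3\big\}.
\]
The smeared Coulomb potential is
\begin{equation}\label{eq:V}
V(y)=(\kappa*\kappa*|\cdot|^{-1})(y)=4\pi\int_{\R^3}\hat\kappa(k)^2|k|^{-2}e^{ik\cdot y}\dd k .
\end{equation}
With the kinetic momenta $\tp_j=p_j-\mathbb A_\alpha(q_j)$, the equations for $u=(q,p,\alpha)$ read
\begin{equation}\label{eq:NM}
\begin{split}
\dot q_j&=2\tp_j,\qquad
\dot p_j=2\sum_m\tp_j^m\nabla\mathbb A^m_\alpha(q_j)-\sum_{i\ne j}\nabla V(q_j-q_i),\\
i\dot\alpha&=|k|\alpha-2\sum_j\bG_{q_j}\cdot\tp_j .
\end{split}
\end{equation}
Let $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\hh^\sigma=\langle k\rangle^{-\sigma}\hh$. The phase space is $X^\sigma=\R^{3N}\times\R^{3N}\times\hh^\sigma$ with its Hilbert norm.

\medskip
\noindent\textbf{Pauli--Fierz Hamiltonian.}
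Let $\FF$ be the bosonic Fock space over $\hh$, with $[a_k,a_l^*]=\delta(k-l)$ and number operator $\mathcal N$, and let $\HH=L^2(\R^{3N})\otimes\FF$. The position operator is $\bx=(x_1,\dots,x_N)$. The quantized fields $\hat{\mathbb A},\hat{\mathbb E},\hat F$ are obtained by replacing $\phi_\alpha$ with
\[
\hat\phi(g)=\hbar^{1/2}\big(a(g)+a^*(g)\big).
\]
With $P_j=-i\hbar\nabla_j-\hat{\mathbb A}(x_j)$, the Hamiltonian and its propagator are
\[
\mathbb H_\hbar=\sum_jP_j^2+\sum_{i<j}V(x_i-x_j)+\hbar\,\dG(|k|),\qquad U_t=e^{-it\mathbb H_\hbar/\hbar}.
\]
We write $\Psi_t=U_t\Psi_0$ and $\mathbb H^0_\hbar=-\hbar^2\Delta+\hbar\,\dG(|k|)$. The space
\[
\cQ=\mathcal D\big((\mathbb H^0_\hbar)^{1/2}\big)\cap\mathcal D(\mathcal N^{1/2})\cap\mathcal D(\bx)
\]
carries the sum of the graph norms. For $u\in X^\sigma$, the coherent state $\Psi^\hbar_u\in\cQ$ is the Weyl translate of the Gaussian and the vacuum that satisfies
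\[
(\bx+\hbar\nabla)\Psi^\hbar_u=(q+ip)\Psi^\hbar_u,\qquad \hbar^{1/2}a_k\Psi^\hbar_u=\alpha(k)\Psi^\hbar_u,\qquad\|\Psi_u^\hbar\|=1 .
\]

\section{Main results}

Throughout, $\hbar\in(0,1]$ and $t\ge0$. We work under the hypothesis of \cite{AFH,JL}.

\begin{assumption}[Cutoff]\label{ass}
The function $\kappa$ is real and even, $\sigma\in[1/2,1]$, and $|k|^{-1}\hat\kappa$ and $|k|^{3/2-\sigma}\hat\kappa$ belong to $L^2(\R^3)$.
\end{assumption}

We use two known facts.

\begin{proposition}\label{prop:known}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}
\item \cite[Theorem 1.3]{AFH} For each $u_0\in X^\sigma$, \eqref{eq:NM} has a unique solution $u(t)=\Phi_t(u_0)$ in $C(\R;X^\sigma)\cap C^1(\R;X^{\sigma-1})$. The map $\Phi_t$ is Borel measurable.
\item \cite{Hiroshima,HH} The operator $\mathbb H_\hbar$ is self-adjoint on $\mathcal D(\mathbb H^0_\hbar)$.
\end{enumerate}
\end{proposition}

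The distance between $\Psi\in\cQ$ and $u\in X^\sigma$ is measured by
\[
\beta(\Psi,u)=\|(\bx-q)\Psi\|^2+\|(-i\hbar\nabla-p)\Psi\|^2+\int\|(\hbar^{1/2}a_k-\alpha(k))\Psi\|^2\dd k .
\]
For instance, $\beta(\Psi^\hbar_u,u)=3N\hbar$. The main theorem of \cite{JL} states that $\beta(\Psi_0,u_0)\le C\hbar$ implies $\beta(\Psi_t,u(t))\le C'e^{ct^2}\hbar$. Set
\[
\theta=\frac{2\sigma-1}{3-2\sigma}\in[0,1],\qquad \gamma=1+\frac\theta2=\frac{5-2\sigma}{6-4\sigma}\in\Big[1,\frac32\Big].
\]
We call a nondecreasing function $\Theta:[0,\infty)\to[0,\infty)$ \emph{admissible} if, as $t\to\infty$,
\[
\Theta(t)=O(t)\quad\text{when }\sigma=\tfrac12,\qquad\qquad \Theta(t)=o(t^\gamma)\quad\text{when }\sigma>\tfrac12 .
\]

\begin{theorem}[Growth of fluctuations]\label{thm:upper}
Let Assumption~\ref{ass} hold and let $R>0$. There is an admissible $\Theta$, depending only on $N,\kappa,\sigma,R$, such that
\[
\beta(\Psi_t,u(t))\le e^{\Theta(t)}\big(\beta(\Psi_0,u_0)+\hbar\big)
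\]
for all $t$ and $\hbar$, all normalized $\Psi_0\in\cQ$ and all $u_0$ with $\|u_0\|_{X^\sigma}\le R$.
\end{theorem}

For concentrated data the approximation thus persists up to times of order $|\log\hbar|^{1/\gamma}$, compared with $|\log\hbar|^{1/2}$ in \cite{JL}. The class of admissible functions cannot be reduced.

\begin{theorem}[Optimality]\label{thm:lower}
Let $N\ge2$. For the initial state $\Psi_0=\Psi^\hbar_{u_0}$ define
\[
\mathcal V(t)=\liminf_{\hbar\to0}\hbar^{-1}\|(\bx-q(t))\Psi_t\|^2 .
\]
\begin{enumerate}
\item If $\kappa\ne0$ satisfies Assumption~\ref{ass} and $u_0=0$, then $\mathcal V(t)\ge\frac18e^{ct}$ for some $c>0$.
\item Let $\sigma\in(1/2,1]$ and let $\Theta(t)=o(t^\gamma)$. There are $\kappa$ satisfying Assumption~\ref{ass}, $u_0\in X^\sigma$ and times $t_n\to\infty$ such that $\mathcal V(t_n)\ge e^{n+\Theta(t_n)}$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

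\begin{remark}
The cutoff in part (2) is built for the purpose. The particles move uniformly at twice the speed of light, which the nonrelativistic equations \eqref{eq:NM} permit, and they are nearly in Cherenkov resonance with the field. We claim superexponential growth neither for subluminal motion nor for $N=1$.
\end{remark}

We turn to general states. Let $\hh_\parallel\subset\hh^\sigma$ have finite dimension $d$, and let $\hh_\perp$ be its orthogonal complement in $\hh$. Then $\HH=\HH_\parallel\otimes\FF_\perp$, where $\HH_\parallel=L^2(\R^{3N})\otimes\FF(\hh_\parallel)$ and $\FF_\perp=\FF(\hh_\perp)$. For $u$ in $X_\parallel=\R^{6N}\times\hh_\parallel$ we have $\Psi^\hbar_u=\psi_u\otimes\Omega$, with $\Omega$ the vacuum of $\FF_\perp$. The anti-Wick quantization of a bounded Borel function $B$ is
\[
\Op_\hbar(B)=\int_{X_\parallel}B(u)\,|\psi_u\rangle\langle\psi_u|\dd u\otimes1,\qquad
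\mathrm du=\frac{\mathrm dq\dd p\dd\alpha}{(2\pi\hbar)^{3N}(\pi\hbar)^d},
\]
so that $\Op_\hbar(1)=1$. The \emph{Husimi measure} of a density matrix $\rho$ is the probability measure $\mu_\rho$ defined by $\int B\dd\mu_\rho=\Tr[\rho\Op_\hbar(B)]$. We consider the observables
\begin{equation}\label{eq:J}
J(u)=\xi\cdot q+\xi'\cdot p+\phi_\alpha(f),\qquad \hat J=\xi\cdot\bx-i\hbar\,\xi'\cdot\nabla+\hat\phi(f).
\end{equation}
Here $\xi,\xi'\in\R^{3N}$, and $f$ lies in the span of the Schwartz space $\mathcal S(\R^3;\C^2)$ and of the functions $g_y$, $g\in\cG$, $y\in\R^3$. The quantum analogue of $\|u\|^2_{X^\sigma}$ is
\[
\cM=|\bx|^2-\hbar^2\Delta+\hbar\,\dG(\langle k\rangle^{2\sigma}).
\]

\begin{theorem}[Egorov theorem]\label{thm:egorov}
Let Assumption~\ref{ass} hold. Let $\zeta\ge3/2-\sigma$ be such that $|k|^\zeta\hat\kappa\in L^2$, and let
\[
0<\nu\le\frac12,\qquad \nu<\frac{2\zeta+2\sigma-1}{6+4\sigma}.
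\]
For each $\hbar$ there is a finite-dimensional $\hh_\parallel\subset\hh^\sigma$ with the following property. For every $R>0$ and every $J$ as in \eqref{eq:J} there is an admissible $\Theta$, independent of $\hbar$, such that for all $t$
\[
\Big\|\Big(U_t^*e^{i\hat J}U_t-\Op_\hbar\big(e^{iJ\circ\Phi_t}\big)\Big)\one(\cM\le R^2)\Big\|\le e^{\Theta(t)}\hbar^\nu .
\]
\end{theorem}

Under Assumption~\ref{ass} alone one may take any $\nu<1/(3+2\sigma)$. If $\zeta>2$ one may take $\nu=1/2$. We do not claim that these values of $\nu$ are optimal.

\begin{corollary}[Arbitrary states]\label{cor}
In the setting of Theorem~\ref{thm:egorov}, every density matrix $\rho$ on $\HH$ satisfies
\[
\Big|\Tr\big[U_t\rho U_t^*e^{i\hat J}\big]-\int e^{iJ(\Phi_t(u))}\dd\mu_\rho(u)\Big|
\le e^{\Theta(t)}\hbar^\nu+2\Tr\big[\rho\,\one(\cM>R^2)\big]^{1/2}.
\]
In particular, the left side tends to zero as $\hbar\to0$, uniformly for bounded $t$ and for all $\rho$ with $\Tr[\rho\cM]\le C$.
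\end{corollary}

\medskip
\noindent\textbf{Comparison with the literature.}
The derivation in \cite{Knowles} follows Hepp's method \cite{Hepp}, and the one in \cite{AFH} uses Wigner measures. The closest work is \cite{JL}, which adapts the tracer particle arguments of \cite{CC,DFPP}. From \cite{JL} we take the functional $\beta$ and the idea of estimating the kinetic momentum, so that the magnetic force drops out by antisymmetry. For $\sigma=1/2$, the bound $e^{ct}$ can also be read off from the proof in \cite{JL} by using the conserved energy. For $\sigma>1/2$ we use a sharper classical estimate, together with a weighting of positions against momenta that is familiar from kinetic theory \cite{LP}. We know of no earlier lower bound of the type of Theorem~\ref{thm:lower}(2).

For finitely many degrees of freedom, Gr\"onwall estimates between quantum and classical states go back to Golse and Paul \cite{GP}; magnetic fields are treated in \cite{BP}. Cotler and Hern\'andez \cite{CH} reach arbitrary states at the rate $\hbar^{1/2}$, with constants that depend on the dimension. Theorem~\ref{thm:egorov} is a statement of that kind for a quantum field, and its proof is different. Other semiclassical expansions on Fock space concern spins at fixed positions \cite{AJN}, coherent states of self-interacting fields \cite{AMZ} and analytic Wick observables \cite{Malartre}.

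\section{Proof of the main results}

\noindent\textbf{Notation.}
Constants $C,c$ may depend on $N,\kappa,\sigma,R$ and on the integer $M$ introduced below, but not on $t$ or $\hbar$. Repeated spatial indices $\ell,m$ are summed. A vector of operators is regarded as an operator into a direct sum. Assumption~\ref{ass} implies that $V\in C^2_b$ and that
\begin{equation}\label{eq:g}
\langle k\rangle G^\ell\in\hh,\qquad \big(|k|^{-1/2}+1+|k|^{1-\sigma}\big)g\in\hh\quad\text{for }g\in\cG .
\end{equation}
Since $\hat\kappa$ is even and $\sum_\lambda\epsilon_\lambda\otimes\epsilon_\lambda=1-k\otimes k/|k|^2$, the numbers $\ps{G^\ell_y}{G^m_{y'}}$ are real. Hence all components of $\hat{\mathbb A}$ commute, and $\partial_t\mathbb A_{\alpha_t}=-\mathbb E_{\alpha_t}$. Given the other two equations in \eqref{eq:NM}, the equation for $p_j$ is therefore equivalent to
\begin{equation}\label{eq:Lorentz}
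\dot{\tp}^\ell_j=\cE_j^\ell+2F^{\ell m}_{\alpha_t}(q_j)\tp^m_j,\qquad
\cE_j=\mathbb E_{\alpha_t}(q_j)-\sum_{i\neq j}\nabla V(q_j-q_i).
\end{equation}
We set $\hat\cE_j=\hat{\mathbb E}(x_j)-\sum_{i\ne j}\nabla V(x_j-x_i)$.

\subsection{Strategy of the proof}

A single wave function follows a single classical trajectory only if it is concentrated. We therefore replace the wave function by an operator $K$, which maps amplitudes on a set of classical data to vectors in $\HH$. The quantity $\|(\bx-q(t))\Psi_t\|$ is replaced by the operator norm $\|\bx U_tK-U_tKq(t)\|$. If the set is a point, we recover $\beta$. If $K$ is the adjoint of a wave packet transform, we obtain the Egorov theorem, because an operator norm also controls the interference between different trajectories.

Schematically, the defects in position and momentum obey $\dot d^a\le2d^b$ and $\dot d^b\le CLd^a$, where $L$ bounds the gradient of the smeared classical fields. Their growth rate is thus $\sqrt L$. We show that $L\le C(1+t)^\theta$, which gives the exponent $\gamma=1+\theta/2$. The example in Theorem~\ref{thm:lower}(2) nearly saturates this bound on $L$.

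\subsection{Preliminary estimates}

\begin{lemma}[Classical bounds]\label{lem:classical}
For $\|u_0\|_{X^\sigma}\le R$, $g\in\cG$ and $y\in\R^3$,
\begin{equation}\label{eq:apriori}
|\tp(t)|+|\phi_{\alpha_t}(g_y)|\le C,\qquad |q(t)|\le C(1+t).
\end{equation}
Moreover, the function
\[
L(T)=1+R+\sup\big\{\||k|^\sigma\alpha_t\|:\ t\le T,\ \|u_0\|_{X^\sigma}\le R\big\}
\]
satisfies $L(T)\le C(1+T)^\theta$. If $\sigma>1/2$, then $L(T)=o(T^\theta)$.
\end{lemma}

\begin{proof}
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\alpha_t=e^{-it|k|}\alpha_0+2i\sum_j\int_0^te^{-i(t-s)|k|}\,\bG_{q_j(s)}\cdot\tp_j(s)\dd s .
\end{equation}
It gives $\dt\||k|^{1/2}\alpha_t\|^2=-2\sum_j\tp_j\cdot\mathbb E_{\alpha_t}(q_j)$. By \eqref{eq:Lorentz}, the energy $|\tp|^2+\sum_{i<j}V(q_i-q_j)+\||k|^{1/2}\alpha_t\|^2$ is conserved. With \eqref{eq:g} this proves \eqref{eq:apriori}.

Now use the energy for $|k|\le\Lambda$ and \eqref{eq:duhamel} for $|k|>\Lambda$. Since $\sigma\le1$,
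\[
L(T)\le C\Big(1+\Lambda^{\sigma-1/2}+T\Lambda^{2\sigma-2}\big\|\one_{|k|>\Lambda}|k|^{3/2-\sigma}\hat\kappa\big\|\Big).
\]
For $\Lambda=(\delta T)^{2/(3-2\sigma)}$ we have $\Lambda^{\sigma-1/2}=\delta^\theta T^\theta$ and $T\Lambda^{2\sigma-2}=\delta^{\theta-1}T^\theta$. The choice $\delta=1$ gives the first bound. If $\theta>0$, then $\limsup_{T\to\infty}T^{-\theta}L(T)\le C\delta^\theta$ for every $\delta>0$.
\end{proof}

The next inequality is standard.

\begin{lemma}\label{lem:exp}
Let $A$ and $B$ be self-adjoint, with $B$ bounded, and let $K$ be a bounded operator with range in $\mathcal D(A)$. Then $\|e^{iA}K-Ke^{iB}\|\le\|AK-KB\|$.
\end{lemma}

\begin{proof}
Integrate the derivative of $s\mapsto e^{isA}Ke^{i(1-s)B}$ over $[0,1]$.
\end{proof}

\subsection{Invariance of the domain and Ehrenfest equations}

\begin{lemma}\label{lem:ehrenfest}
The operators $U_t$ are bounded on $\cQ$, locally uniformly in $t$. For $\Psi_0\in\cQ$,
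\begin{align}
x_j\Psi_t&=U_tx_j\Psi_0+2\int_0^tU_{t-s}P_j\Psi_s\dd s,\label{eq:Ex}\\
\hbar^{1/2}a_k\Psi_t&=e^{-it|k|}U_t\hbar^{1/2}a_k\Psi_0+2i\sum_j\int_0^te^{-i(t-s)|k|}U_{t-s}\,\bG_{x_j}(k)\cdot P_j\Psi_s\dd s,\label{eq:Ea}
\end{align}
where the second identity holds in $L^2(\mathrm dk;\HH)$. If also $\Psi'_0\in\cQ$, and $\hat F_j=\hat F(x_j)$, then
\begin{align}
\dt\ps{\Psi'_t}{P_j^\ell\Psi_t}&=\ps{\Psi'_t}{\hat\cE^\ell_j\Psi_t}+\ps{P^m_j\Psi'_t}{\hat F_j^{\ell m}\Psi_t}+\ps{\hat F_j^{\ell m}\Psi'_t}{P^m_j\Psi_t},\label{eq:EP}\\
\dt\|P_j\Psi_t\|^2&=2\Ree\ps{P^\ell_j\Psi_t}{\hat\cE^\ell_j\Psi_t}.\label{eq:EP2}
\end{align}
Finally, $[P^\ell_j,P^m_j]=i\hbar\hat F_j^{\ell m}$ as forms on $\cQ$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(2), $\mathbb H_\hbar$ and $\mathbb H^0_\hbar$ have the same operator and form domains. On each of these, $U_t$ is strongly continuous and uniformly bounded.

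Suppose first that $\hat\kappa$ has compact support. Consider the core of $\mathbb H^0_\hbar$ formed by Schwartz functions times vectors with finitely many photons of bounded momentum. There the commutation relations give $[P_i^\ell,P_j^m]=i\hbar\delta_{ij}\hat F_j^{\ell m}$ and, as forms,
\begin{align*}
\tfrac i\hbar[\mathbb H_\hbar,e^{i\xi\cdot x_j}]&=ie^{i\xi\cdot x_j}(2\xi\cdot P_j+\hbar|\xi|^2),\\
\tfrac i\hbar[\mathbb H_\hbar,\hbar^{1/2}a(f)]&=-i\hbar^{1/2}a(|k|f)+2i\textstyle\sum_j\ps{f}{\bG_{x_j}}\cdot P_j,\\
\tfrac i\hbar[\mathbb H_\hbar,P^\ell_j]&=\hat\cE^\ell_j+P^m_j\hat F_j^{\ell m}+\hat F_j^{\ell m}P^m_j,\\
\tfrac i\hbar[\mathbb H_\hbar,P^2_j]&=P_j\cdot\hat\cE_j+\hat\cE_j\cdot P_j .
\end{align*}
Here $f\in\hh$ has compact support in $k\ne0$. The last line uses $[P_i^2,P_j^2]=0$.

By the standard bounds for field operators, $P_j^2$ is bounded relative to $\mathbb H^0_\hbar$, and $P_j$ and $\hat\phi(g_{x_j})$, $g\in\cG$, are bounded relative to $(\mathbb H^0_\hbar)^{1/2}$. As relatively bounded operators they depend continuously on $\hat\kappa$ in the norm $\|(|k|^{-1}+|k|^{1/2})\hat\kappa\|$. Truncating $\hat\kappa$, with $V$ held fixed, we extend the form identities to our $\kappa$ and to $\mathcal D(\mathbb H^0_\hbar)$.

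These identities give the time derivatives of the corresponding matrix elements for data in $\mathcal D(\mathbb H^0_\hbar)$. The right sides are continuous forms on the form domain, so the integrated identities extend to that domain. This proves \eqref{eq:EP} and \eqref{eq:EP2}.

The integrated first identity is
\[
e^{i\xi\cdot x_j}\Psi_t=U_te^{i\xi\cdot x_j}\Psi_0+i\int_0^tU_{t-s}e^{i\xi\cdot x_j}(2\xi\cdot P_j+\hbar|\xi|^2)\Psi_s\dd s .
\]
Its right side is differentiable at $\xi=0$, which gives $\Psi_t\in\mathcal D(\bx)$ and \eqref{eq:Ex}. The second identity, applied to $e^{-it|k|}f$, gives \eqref{eq:Ea} tested against a dense set of $f$. The right side of \eqref{eq:Ea} lies in $L^2(\mathrm dk;\HH)$, so $\Psi_t\in\mathcal D(\mathcal N^{1/2})$. The bounds on $\cQ$ follow from \eqref{eq:Ex} and \eqref{eq:Ea}.
\end{proof}

\subsection{Growth of the functionals}

Let $S$ be a Borel subset of the ball of radius $R$ in $X^\sigma$, equipped with a finite Borel measure. Let $\KK_0$ be a separable Hilbert space and $\KK=L^2(S;\KK_0)$. We regard $q(t),p(t),\tp(t),\alpha_t$ as functions of the initial datum in $S$, acting on $\KK$ by multiplication.

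To account for field modes that are not described classically, we allow a linear map $\chi\mapsto(b_k\chi)_k$ from $\KK_0$ to $L^2(\mathrm dk;\KK_0)$ with
\[
\int\langle k\rangle^{2\sigma}\|b_k\chi\|^2\dd k\le R^2\|\chi\|^2 .
\]
It acts fibrewise on $\KK$, and so it commutes with all multiplication operators. Put
\[
b(f)=\int\overline{f(k)}\,b_k\dd k,\qquad \tilde\alpha_t(k)=\alpha_t(k)+e^{-it|k|}b_k .
\]
Then
\begin{equation}\label{eq:tildealpha}
\int|k|^{2\sigma}\|\tilde\alpha_t(k)\chi\|^2\dd k\le L(t)^2\|\chi\|^2 .
\end{equation}

Let $K:\KK\to\cQ$ be bounded, with $\|K\|_{\KK\to\HH}\le1$, and let $K_t=U_tK$. For bounded measurable $f:S\to\hh$ define
\begin{align*}
\delta_t(k)&=\hbar^{1/2}a_kK_t-K_t\tilde\alpha_t(k),\\
\cC_t(f)\chi&=\hbar^{1/2}\int a_k^*K_tf(k)\chi\dd k-K_t\ps{\alpha_t}{f}\chi .
\end{align*}
Here $\psi\mapsto\int a_k^*\psi_k\dd k$ is the adjoint of $\Psi\mapsto(a_k\Psi)_k$. The commutation relations give, for $\psi\in L^2(\mathrm dk;\mathcal D(\mathcal N^{1/2}))$ and any measurable set $I$,
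\begin{equation}\label{eq:creation}
\Big\|\int_Ia_k^*\psi_k\dd k\Big\|^2\le\int_I\|\psi_k\|^2\dd k+\int_I\int_I\|a_l\psi_k\|^2\dd l\dd k .
\end{equation}
We write $\delta_t\preceq\eta$ if $\eta\in\hh$ and, for each $\chi$, one has $\|\delta_t(k)\chi\|\le\eta(k)\|\chi\|$ for almost every $k$.

\begin{definition}\label{def:comparison}
Let $\eps\ge\hbar^{1/2}$ and let $M\ge0$ be an integer. We call $K$ an \emph{$(\eps,M)$-comparison map} if:
\begin{enumerate}
\item[(C1)] $\|\bx K-Kq(0)\|\le\eps$ and $\|-i\hbar\nabla K-Kp(0)\|\le\eps$;
\item[(C2)] $\delta_0\preceq\eta_0$ for some $\eta_0$ with $\|\eta_0\|\le\eps$;
\item[(C3)] for all $t\ge0$, $g\in\cG$ and bounded measurable $y:S\to\R^3$, the function $f=e^{it|k|}g_y$ satisfies
$\|b(f)\|+\|\cC_0(f)\|\le\eps\,(1+t+\sup|y|)^M$.
\end{enumerate}
\end{definition}

For such a map let $D_j=P_jK_t-K_t\tp_j(t)$ and
\begin{align*}
d^a(t)&=\|\bx K_t-K_tq(t)\|,&
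d^b(t)&=\|(D_1,\dots,D_N)\|,\\
d^c(t)&=\eps+\int_0^t(d^a+d^b)\dd s,&
d^{\mathrm f}(t)&=\max_{j,\ g\in\cG}\big\|\hat\phi(g_{x_j})K_t-K_t\phi_{\alpha_t}(g_{q_j(t)})\big\|.
\end{align*}
By Lemma~\ref{lem:ehrenfest} these functions are locally bounded. They are measurable, being suprema of continuous functions.

\begin{proposition}[Growth of the functionals]\label{prop:main}
There is an admissible $\Theta$, depending only on $N,\kappa,\sigma,R,M$, such that every $(\eps,M)$-comparison map satisfies
\[
d^a(t)+d^b(t)+d^c(t)+d^{\mathrm f}(t)+\|-i\hbar\nabla K_t-K_tp(t)\|\le e^{\Theta(t)}\eps .
\]
\end{proposition}

The proof uses three lemmas. Put
\[
Y_k=e^{-ik\cdot x_j}K_t-K_te^{-ik\cdot q_j(t)} .
\]
By Lemma~\ref{lem:exp},
\begin{equation}\label{eq:Y}
\|Y_k\|\le\min\{2,|k|d^a(t)\}.
\end{equation}

\begin{lemma}[Field modes]\label{lem:modes}
We have $\delta_t\preceq\eta_t$ for some $\eta_t$ with $\|\eta_t\|\le Cd^c(t)$. For bounded measurable $f:S\to\hh$,
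\[
\|\cC_t(f)\|\le\|\cC_0(e^{it|k|}f)\|+Cd^c(t)\sup_S\|f\| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} and \eqref{eq:Y}, the operator
\[
\bG_{x_j}(k)\cdot P_jK_t-K_t\bG_{q_j}(k)\cdot\tp_j=\bG_{x_j}(k)\cdot D_j+\bG(k)\cdot Y_k\tp_j
\]
has norm at most $C\langle k\rangle|\bG(k)|(d^a+d^b)$. The same holds with $\bG_{x_j},\bG_{q_j}$ replaced by their complex conjugates. Subtracting $K_t$ times \eqref{eq:duhamel} from \eqref{eq:Ea} proves the first claim, with
\[
\eta_t=\eta_0+C\langle k\rangle|\bG|\int_0^t(d^a+d^b)\dd s .
\]
For the second claim, write \eqref{eq:Ea} for a test vector and pair it with $K_tf(k)\chi$. Since $k\cdot\bG=0$, the operators $P_j\cdot\overline{\bG_{x_j}}$ and $\overline{\bG_{x_j}}\cdot P_j$ coincide. Using \eqref{eq:duhamel} again, we find
\begin{multline*}
\cC_t(f)\chi=U_t\cC_0(e^{it|k|}f)\chi\\
-2i\sum_j\int_0^t\!\!\int e^{i(t-s)|k|}U_{t-s}\Big(\overline{\bG_{x_j}(k)}\cdot P_jK_s-K_s\overline{\bG_{q_j(s)}(k)}\cdot\tp_j(s)\Big)f(k)\chi\dd k\dd s .
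\end{multline*}
It remains to note that $\int\langle k\rangle|\bG(k)|\,\|f(k)\chi\|\dd k\le C\|\chi\|\sup_S\|f\|$.
\end{proof}

\begin{lemma}[Fields at the particles]\label{lem:fields}
For all $t$,
\[
d^{\mathrm f}(t)\le C\big(L(t)(d^a(t)+\eps)+d^c(t)+(1+t)^M\eps\big).
\]
\end{lemma}

\begin{proof}
Let $\|\chi\|=1$. Splitting $\hat\phi$ into its annihilation and creation parts gives
\begin{align*}
\big(\hat\phi(g_{x_j})K_t-K_t\phi_{\alpha_t}(g_{q_j})\big)\chi
={}&K_tb(e^{it|k|}g_{q_j})\chi+\cC_t(g_{q_j})\chi+\int\overline{g(k)}e^{ik\cdot x_j}\delta_t(k)\chi\dd k\\
&+\int\overline{g(k)}\,Y_{-k}\tilde\alpha_t(k)\chi\dd k+\hbar^{1/2}\int a_k^*g(k)Y_k\chi\dd k .
\end{align*}
By (C3), \eqref{eq:apriori} and Lemma~\ref{lem:modes}, the first three terms have norm at most $C(d^c+(1+t)^M\eps)$. By \eqref{eq:tildealpha} and \eqref{eq:Y}, the fourth has norm at most $\||k|^{1-\sigma}g\|L(t)d^a$.

For the fifth term, note that
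\[
\hbar^{1/2}a_lY_k\chi=Y_k\tilde\alpha_t(l)\chi+e^{-ik\cdot x_j}\delta_t(l)\chi-\delta_t(l)e^{-ik\cdot q_j}\chi .
\]
Let $r_n=2^{-n}\hbar^{-1/2}$, $I_0=\{|k|>r_0\}$ and $I_n=\{r_n<|k|\le2r_n\}$ for $n\ge1$. By \eqref{eq:Y},
\[
\|Y_k\|\le2r_n(d^a+\hbar^{1/2})\qquad\text{for }k\in I_n,\ n\ge0 .
\]
Write $\|\cdot\|_n$ for $L^2$ norms over $I_n$. Then \eqref{eq:creation} gives
\[
\hbar^{1/2}\Big\|\int_{I_n}a_k^*g(k)Y_k\chi\dd k\Big\|
\le\|g\|_n\Big(2\|\eta_t\|_n+2r_n(d^a+\hbar^{1/2})\big(\hbar^{1/2}+\|\tilde\alpha_t\chi\|_n\big)\Big).
\]
We have $\sum_nr_n\hbar^{1/2}=2$. Also $r_n\le|k|$ on $I_n$, so that
\[
r_n\|g\|_n\|\tilde\alpha_t\chi\|_n\le\||k|^{1-\sigma}g\|_n\,\||k|^\sigma\tilde\alpha_t\chi\|_n .
\]
Summing over $n$ with the Cauchy--Schwarz inequality bounds the fifth term by $C\|\eta_t\|+CL(t)(d^a+\hbar^{1/2})$.
\end{proof}

\begin{lemma}[Kinetic momentum]\label{lem:momentum}
For all $t$,
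\[
d^b(t)^2\le d^b(0)^2+C\int_0^t\Big(d^b\,(d^a+d^b+d^{\mathrm f})+\hbar(1+d^{\mathrm f})\Big)\dd s .
\]
\end{lemma}

\begin{proof}
Fix $j$ and a unit vector $\chi\in\KK$. We drop the index $j$, and in this proof we write $K$ for $K_t$ and $F$ for $F_{\alpha_t}(q_j(t))$. Expand
\[
\|D\chi\|^2=\|PK\chi\|^2-2\Ree\ps{K\tp^\ell\chi}{P^\ell K\chi}+\|K\tp\chi\|^2 .
\]
The map $t\mapsto\tp(t)\chi$ is $C^1$ by \eqref{eq:Lorentz} and dominated convergence. By \eqref{eq:Lorentz}, \eqref{eq:EP}, \eqref{eq:EP2} and the antisymmetry of $\hat F$,
\begin{equation}\label{eq:dD}
\tfrac12\dt\|D\chi\|^2=\Ree\ps{D^\ell\chi}{(\hat\cE^\ell K-K\cE^\ell)\chi}+\Ree\mathcal B,
\end{equation}
where
\[
\mathcal B=\ps{P^\ell K\tp^m\chi}{\hat F^{\ell m}K\chi}+\ps{P^\ell K\chi}{\hat F^{\ell m}K\tp^m\chi}-2\ps{D^\ell\chi}{KF^{\ell m}\tp^m\chi}.
\]
Lemma~\ref{lem:exp} and \eqref{eq:V} give
\[
\|\nabla V(x_j-x_i)K-K\nabla V(q_j-q_i)\|\le C\|\hat\kappa\|^2d^a .
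\]
So the first term in \eqref{eq:dD} is at most $Cd^b(d^a+d^{\mathrm f})$.

Insert $P^\ell K=D^\ell+K\tp^\ell$ in $\mathcal B$. By antisymmetry, $\ps{K\tp^\ell\tp^m\chi}{\hat F^{\ell m}K\chi}$ vanishes and $\ps{K\tp^\ell\chi}{\hat F^{\ell m}K\tp^m\chi}$ is purely imaginary. With $Z^{\ell m}=\hat F^{\ell m}K-KF^{\ell m}$ and $\chi^{\ell m}=F^{\ell m}\chi$, we obtain
\begin{align*}
\Ree\mathcal B&=\Ree\Big(\ps{D^\ell\tp^m\chi}{Z^{\ell m}\chi}+\ps{D^\ell\chi}{Z^{\ell m}\tp^m\chi}+\mathcal R\Big),\\
\mathcal R&=\ps{D^\ell\tp^m\chi}{K\chi^{\ell m}}-\ps{D^\ell\chi}{K\tp^m\chi^{\ell m}}.
\end{align*}
The terms containing $Z$ are at most $Cd^bd^{\mathrm f}$.

The remainder $\mathcal R$ vanishes if $S$ is a point. In general it is of second order in the defects. Indeed, since $\chi^{\ell m}=-\chi^{m\ell}$,
\begin{align*}
\ps{D^\ell\chi}{P^mK\chi^{\ell m}}
&=\ps{P^\ell K\chi}{P^mK\chi^{\ell m}}-\ps{P^mK\tp^\ell\chi}{K\chi^{\ell m}}\\
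&=\tfrac{i\hbar}2\ps{\hat F^{\ell m}K\chi}{K\chi^{\ell m}}+\ps{D^\ell\tp^m\chi}{K\chi^{\ell m}} .
\end{align*}
Subtracting $\ps{D^\ell\chi}{K\tp^m\chi^{\ell m}}$ from both sides gives
\[
\mathcal R=\ps{D^\ell\chi}{D^m\chi^{\ell m}}-\tfrac{i\hbar}2\ps{\hat F^{\ell m}K\chi}{K\chi^{\ell m}} .
\]
By \eqref{eq:apriori}, $|\mathcal R|\le C(d^b)^2+C\hbar(1+d^{\mathrm f})$. Now sum \eqref{eq:dD} over $j$, integrate in time and take the supremum over $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $T$ and write $L=L(T)$. By \eqref{eq:Ex},
\[
d^a(t)\le\bar d(t):=\eps+2\int_0^td^b\dd s .
\]
On $[0,T]$ consider
\[
\mathcal Y=L\bar d^{\,2}+(d^b)^2+(d^c)^2+(1+T)^{2M}\eps^2 .
\]
Lemma~\ref{lem:fields} gives $d^a+d^{\mathrm f}\le C\sqrt{L\mathcal Y}$, and $\hbar\le\hbar^{1/2}\le\eps\le\sqrt{\mathcal Y}$. Moreover, almost everywhere,
\[
\dt L\bar d^{\,2}=4L\bar d\,d^b\le2\sqrt L\,\mathcal Y,\qquad \dt(d^c)^2\le4\mathcal Y .
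\]
Together with Lemma~\ref{lem:momentum} this yields
\[
\mathcal Y(t)\le\mathcal Y(0)+C\sqrt L\int_0^t\mathcal Y\dd s .
\]
The defects of the canonical and of the kinetic momentum differ by at most $Cd^{\mathrm f}$. Hence (C1) and Lemma~\ref{lem:fields} give $d^b(0)\le C\eps$ and $\mathcal Y(0)\le C(1+T)^{2M+1}\eps^2$. By Gr\"onwall's lemma, the proposition holds with
\[
\Theta(T)=C\big(1+\log(1+T)+T\sqrt{L(T)}\big).
\]
This function is admissible by Lemma~\ref{lem:classical}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Take $S=\{u_0\}$ with unit mass, $\KK_0=\C$, $b=0$ and $K\chi=\chi\Psi_0$. The commutation relations give
\[
\|\cC_0(f)\|^2=\big\|(\hbar^{1/2}a(f)-\ps{f}{\alpha_0})\Psi_0\big\|^2+\hbar\|f\|^2\le\big(\beta(\Psi_0,u_0)+\hbar\big)\|f\|^2 .
\]
Thus $K$ is an $(\eps,0)$-comparison map with $\eps^2=C(\beta(\Psi_0,u_0)+\hbar)$. Proposition~\ref{prop:main} and Lemma~\ref{lem:modes} bound the three terms of $\beta(\Psi_t,u(t))$. \qed

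\subsection{Proof of Theorem~\ref{thm:egorov} and Corollary~\ref{cor}}

Put $r=\zeta+\sigma-1/2$, so that $\nu(3+2\sigma)<r$. Choose an integer $M\ge2$ with $\nu(3+2\sigma)/r+3\nu/M\le1$. Set $\Lambda=\hbar^{-\nu/r}$ and $h=\hbar^{\nu/M}$. Then
\begin{equation}\label{eq:param}
\Lambda^{-r}=h^M=\hbar^\nu,\qquad \hbar\Lambda^{3+2\sigma}\le h^3 .
\end{equation}
In this subsection constants may also depend on $\zeta$ and $\nu$.

\medskip
\noindent\textbf{Step 1: choice of modes.}
Cut the ball $\{|k|\le\Lambda\}$ into cells by a cubic grid of mesh $h$. Let $\hh_\parallel$ be spanned by the functions
\[
\one_I(k)\,\mathsf p(k,|k|)\,g(k),
\]
where $I$ is a cell, $\mathsf p$ is a polynomial in four variables of degree less than $M$, and $g$ is an element of $\cG$ or a constant vector in $\C^2$. Then $d\le C(\Lambda/h)^3$. Let $\Pi$ be the orthogonal projection onto $\hh_\parallel$, and $\Pi^\perp=1-\Pi$.

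Define $w(k)$ to be $\inf_I\langle k\rangle^{2\sigma}$ on each cell $I$, and $\langle k\rangle^{2\sigma}$ outside the ball. Then $w$ commutes with $\Pi$, and $1\le w\le\langle k\rangle^{2\sigma}\le Cw$.

For $g\in\cG$ and $y\in\R^3$ we claim that
\begin{equation}\label{eq:width}
\big\|w^{-1/2}\Pi^\perp e^{it|k|}g_y\big\|\le C\hbar^\nu(1+t+|y|)^M .
\end{equation}
On each cell, replace the function $(k,s)\mapsto e^{its-ik\cdot y}$ by its Taylor polynomial of degree $M-1$, and put $s=|k|$. The error is at most $Ch^M(t+|y|)^M$. The region $|k|>\Lambda$ contributes at most $C\|\one_{|k|>\Lambda}|k|^{1/2-\sigma}\hat\kappa\|\le C\Lambda^{-r}$. This proves \eqref{eq:width}. For a Schwartz function $f$, expand $(k,s)\mapsto e^{its}f(k)$ in the same way. Consequently, for every $f$ allowed in \eqref{eq:J},
\begin{equation}\label{eq:widthf}
\big\|w^{-1/2}\Pi^\perp e^{it|k|}f\big\|\le C_f\,\hbar^\nu(1+t)^M .
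\end{equation}

\medskip
\noindent\textbf{Step 2: the wave packet transform.}
Define the isometry $\cW:\HH\to L^2(X_\parallel;\FF_\perp)$ through its adjoint
\[
\cW^*\chi=\int\psi_u\otimes\chi(u)\dd u .
\]
Then $\Op_\hbar(B)=\cW^*B\cW$. Choose an orthonormal basis of $\hh_\parallel$ consisting of eigenvectors of $w$. Let $c_i$, $1\le i\le3N+d$, denote the components of $(\bx+\hbar\nabla)/\sqrt2$, followed by the operators $\hbar^{1/2}a(e)$ for the basis vectors $e$. Thus $[c_i,c_{i'}^*]=\hbar\delta_{ii'}$ and $c_i\psi_u=z_i(u)\psi_u$, where the $z_i$ are complex coordinates on $X_\parallel$. Let $w_i=2$ for $i\le3N$, and let the remaining $w_i$ be the corresponding eigenvalues of $w$. By \eqref{eq:param},
\[
\hbar\sum_iw_i\le C_0,\qquad \tau:=\big(2\hbar\max_iw_i\big)^{-1}\ge c\Lambda^3 .
\]
Set
\[
\KK_0=\one\big(\hbar\,\dG(w)\le R^2\big)\FF_\perp,\qquad
S=\Big\{u\in X_\parallel:\ \sum_iw_i|z_i|^2\le2R^2+2C_0+1\Big\}.
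\]
The set $S$ is bounded in $X^\sigma$, uniformly in $\hbar$.

Let $\Psi=\one(\cM\le R^2)\Psi$ be normalized. The nonnegative operators $\sum_iw_ic_i^*c_i$ and $\hbar\,\dG(w|_{\hh_\perp})$ commute. Their sum commutes with $\cM$ and is at most $\cM$. Hence $\Psi$ lies in the spectral subspace of each of them for $[0,R^2]$. In particular, $\cW\Psi$ takes values in $\KK_0$.

For a single mode and $0\le s\le1/2$, a computation in the number basis gives
\[
\Op_\hbar\big(e^{s|z|^2/\hbar}\big)=(1-s)^{-c^*c/\hbar-1}\le e^{2s(c^*c/\hbar+1)} .
\]
Applying this to each mode with $s=\tau\hbar w_i$, we get
\[
\int e^{\tau\sum_iw_i|z_i|^2}\|\cW\Psi(u)\|^2\dd u\le e^{2\tau(R^2+C_0)} .
\]
Therefore
\begin{equation}\label{eq:tail}
\|\one_{S^c}\cW\Psi\|\le e^{-\tau/2}\le C\Lambda^{-r}=C\hbar^\nu .
\end{equation}

\medskip
\noindent\textbf{Step 3: the comparison map.}
Let $K$ be the restriction of $\cW^*$ to $\KK=L^2(S;\KK_0)$. It is a contraction, and it is bounded into $\cQ$ because $S$ is compact. Let $b_k$ be the restriction of $\hbar^{1/2}a_k$ to $\KK_0\subset\FF_\perp$. Annihilation operators preserve $\KK_0$, and $\int w(k)\|b_k\chi\|^2\dd k\le R^2\|\chi\|^2$. Hence
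\begin{equation}\label{eq:b}
b(f)=\hbar^{1/2}a(\Pi^\perp f),\qquad \|b(f)\|\le R\,\|w^{-1/2}\Pi^\perp f\| .
\end{equation}
We show that $K$ is a $(C\hbar^\nu,M)$-comparison map, for a radius depending on $R$ but not on $\hbar$.

Coherent states are eigenvectors of the annihilation operators. So $\delta_0=0$, and (C2) holds.

For $v\in\C^{3N+d}$ let
\[
T(v)\chi=\int\sum_iv_i(c_i^*-\bar z_i)\psi_u\otimes\chi(u)\dd u .
\]
The vector $\sum_iv_i(c_i^*-\bar z_i)\psi_u$ is the Weyl translate by $u$ of $\sum_iv_ic_i^*\psi_0$. The Weyl translates of any unit vector resolve the identity with respect to $\mathrm du$. Hence
\begin{equation}\label{eq:moyal}
\|T(v)^*\Psi\|=\hbar^{1/2}|v|\,\|\Psi\|\qquad\text{for all }\Psi\in\HH .
\end{equation}
This gives (C1), since positions and momenta are linear combinations of the $c_i$ and $c_i^*$.

It remains to check (C3). Let $f(u)=e^{it|k|}g_{y(u)}$ and $\bar y=\sup|y|$. The required bound on $b(f)$ follows from \eqref{eq:width} and \eqref{eq:b}. Split $\cC_0(f)=\cC_0(\Pi^\perp f)+\cC_0(\Pi f)$. The first part sends $\chi$ to $\cW^*[\hbar^{1/2}a^*(\Pi^\perp f)\chi]$. By the commutation relations,
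\begin{equation}\label{eq:perp}
\|\cC_0(\Pi^\perp f)\|\le\|b(f)\|+\hbar^{1/2}\sup_S\|f\| .
\end{equation}

For the second part, identify $\hh_\parallel$ with the last $d$ coordinates. Decompose $\one_{|k|\le\Lambda}g=\sum_\mu g^\mu$ over $\mu=1,2,4,\dots$ with $\mu<2\Lambda$. Here $g^1$ is supported in $|k|\le1$, and $g^\mu$ in $\mu/2<|k|\le\mu$ for $\mu\ge2$. Then $\|g^\mu\|\le C\mu^{1/2-\zeta}$. For a unit vector $\Psi\in\HH$ and $y'\in\R^3$ put
\[
H^\mu_{y'}=T\big(\Pi e^{it|k|}g^\mu_{y'}\big)^*\Psi\in L^2(X_\parallel;\FF_\perp).
\]
Then
\[
\ps{\Psi}{\cC_0(\Pi f)\chi}=\sum_\mu\int_S\ps{H^\mu_{y(u)}(u)}{\chi(u)}\dd u .
\]
The function $H^\mu_{y'}(u)$ is smooth in $y'$. By \eqref{eq:moyal}, $\|\partial^n_{y'}H^\mu_{y'}\|\le\hbar^{1/2}\mu^{|n|}\|g^\mu\|$ for every multi-index $n$. The Sobolev inequality on balls of radius $1/\mu$ gives
\begin{align*}
\int\sup_{|y'|\le\bar y}\|H^\mu_{y'}(u)\|^2\dd u
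&\le C\mu^3\sum_{|n|\le2}\mu^{-2|n|}\int_{|y'|\le\bar y+1}\|\partial^n_{y'}H^\mu_{y'}\|^2\dd y'\\
&\le C(1+\bar y)^3\,\hbar\,\mu^{4-2\zeta}.
\end{align*}
It follows that
\[
\|\cC_0(\Pi f)\|\le C(1+\bar y)^{3/2}\hbar^{1/2}\sum_\mu\mu^{2-\zeta}.
\]
If $\zeta>2$, the sum is bounded. If $\zeta\le2$, then \eqref{eq:param} gives
\[
\hbar^{1/2}\sum_\mu\mu^{2-\zeta}\le C\hbar^{1/2}\Lambda^{2-\zeta}\log(2\Lambda)\le Ch^{3/2}\log(2\Lambda)\,\Lambda^{-r}\le C\hbar^\nu .
\]
This proves (C3).

\medskip
\noindent\textbf{Step 4: conclusion.}
Let $f$ be the function in \eqref{eq:J}, which does not depend on $u$. We have
\[
\hat\phi(f)K_t-K_t\phi_{\alpha_t}(f)=K_tb(e^{it|k|}f)+\int\overline{f(k)}\,\delta_t(k)\dd k+\cC_t(f).
\]
By \eqref{eq:widthf} and \eqref{eq:b}--\eqref{eq:perp},
\[
\|b(e^{it|k|}f)\|+\|\cC_0(e^{it|k|}f)\|\le C_f\,\hbar^\nu(1+t)^M .
\]
Proposition~\ref{prop:main} and Lemmas~\ref{lem:modes} and~\ref{lem:exp} therefore give an admissible $\Theta$ with
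\[
\big\|e^{i\hat J}K_t-K_te^{iJ\circ\Phi_t}\big\|\le\big\|\hat JK_t-K_t(J\circ\Phi_t)\big\|\le e^{\Theta(t)}\hbar^\nu .
\]
Let $\Psi$ be as in Step~2. Since $\Psi=\cW^*\cW\Psi$,
\[
\big\|\big(U_t^*e^{i\hat J}U_t-\cW^*e^{iJ\circ\Phi_t}\cW\big)\Psi\big\|
\le\big\|\big(e^{i\hat J}K_t-K_te^{iJ\circ\Phi_t}\big)\one_S\cW\Psi\big\|+2\|\one_{S^c}\cW\Psi\| .
\]
With \eqref{eq:tail}, and after increasing $\Theta$ by a constant, this proves Theorem~\ref{thm:egorov}.

For the corollary, let $B=U_t^*e^{i\hat J}U_t-\Op_\hbar(e^{iJ\circ\Phi_t})$, so that $\|B\|\le2$. By the Cauchy--Schwarz inequality,
\[
|\Tr[\rho B]|\le\|B\one(\cM\le R^2)\|+2\Tr[\rho\,\one(\cM>R^2)]^{1/2}.
\]
The last term is at most $2\Tr[\rho\cM]^{1/2}/R$. Letting first $\hbar\to0$ and then $R\to\infty$ gives the final assertion. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We place all particles on the same trajectory. The relative coordinate of two of them then decouples from the field fluctuations to leading order.

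\begin{lemma}[Linearized relative motion]\label{lem:jacobi}
Let $N\ge2$, and let $u(t)$ solve \eqref{eq:NM} in $X^\sigma$ with $q_j(t)=\bar q(t)$ for all $j$. Assume that $\bar q(0)=0$ and that $\alpha_0$ is real-valued, and put $\bar p=\dot{\bar q}/2$. For a unit vector $e\in\R^3$, let $(\mathbf r,\mathbf v)$ solve
\begin{equation}\label{eq:jacobi}
\dot{\mathbf r}=2\mathbf v,\qquad
\dot{\mathbf v}^\ell=\mathbf r\cdot\nabla\mathbb E^\ell+2\bar p^m\,\mathbf r\cdot\nabla F^{\ell m}+2F^{\ell m}\mathbf v^m-N\big(\nabla^2V(0)\mathbf r\big)^\ell
\end{equation}
with $\mathbf r(0)=e$ and $\mathbf v(0)=0$. The fields are those of $\alpha_t$, evaluated at $\bar q(t)$. Then $\mathcal V(t)\ge|\mathbf r(t)|^2/2$.
\end{lemma}

\begin{proof}
Let $\Psi_0=\Psi^\hbar_{u_0}$ and $\Psi'_0=\hbar^{-1/2}e\cdot(x_1-x_2)\Psi_0$. Both vectors are normalized and have $\beta(\cdot,u_0)=O(\hbar)$. In this proof, all error terms are uniform for $t$ in a fixed bounded interval. By Subsection~\ref{sec:upper} and Proposition~\ref{prop:main}, the operators
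\[
x_j-\bar q,\qquad P_j-\bar p,\qquad \hat\phi(g_{x_j})-\phi_{\alpha_t}(g_{\bar q})\quad(g\in\cG),\qquad \big(\hbar^{1/2}a_k-\alpha_t(k)\big)_k
\]
map $\Psi_t$ and $\Psi'_t$ to vectors of norm $O(\hbar^{1/2})$. Write
\[
[O]=\hbar^{-1/2}\Ree\ps{\Psi'_t}{O\Psi_t},\qquad \mathbf r_\hbar=[x_1-x_2],\qquad \mathbf v_\hbar=[P_1-P_2].
\]
If $\varpi$ is bounded and continuous with $\varpi(0)=0$, then Chebyshev's inequality shows that $\varpi(x_j-\bar q)$ and $\varpi(x_1-x_2)$ map both vectors to $o(1)$. It follows that
\begin{equation}\label{eq:taylor}
\big[B(x_j)-B(\bar q)\big]=\nabla B(\bar q)\cdot[x_j-\bar q]+o(1)
\end{equation}
whenever $\nabla B$ is bounded and uniformly continuous. By \eqref{eq:g} this applies to $B(y)=\phi_{\alpha_t}(g_y)$, uniformly in $t$.

The operator $(\hat\phi-\phi_{\alpha_t})(g_{x_1}-g_{x_2})$ is the sum of
\[
\int\overline{(g_{x_1}-g_{x_2})(k)}\,\big(\hbar^{1/2}a_k-\alpha_t(k)\big)\dd k
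\]
and its adjoint. By the Cauchy--Schwarz inequality with $\varpi(y)=\|g_y-g\|$, its bracket is $o(1)$. Thus, for $g\in\cG$,
\begin{equation}\label{eq:linear}
\big[\hat\phi(g_{x_1})-\hat\phi(g_{x_2})\big]=\mathbf r_\hbar\cdot\nabla_y\phi_{\alpha_t}(g_y)\big|_{y=\bar q}+o(1).
\end{equation}
The argument for \eqref{eq:taylor} also applies to $\nabla V(x_j-x_i)$. Since $\nabla V(0)=0$, the Coulomb part of $[\hat\cE_1-\hat\cE_2]$ equals $-N\nabla^2V(0)\mathbf r_\hbar+o(1)$.

In the magnetic part of \eqref{eq:EP} we write, with $\{\cdot,\cdot\}$ the anticommutator,
\[
\{P^m_j,\hat F^{\ell m}_j\}=2\bar p^m\hat F^{\ell m}_j+2F^{\ell m}(P^m_j-\bar p^m)+\{P^m_j-\bar p^m,\hat F^{\ell m}_j-F^{\ell m}\}.
\]
The last term has bracket $O(\hbar^{1/2})$. By \eqref{eq:Ex}, \eqref{eq:EP} and \eqref{eq:linear}, the pair $(\mathbf r_\hbar,\mathbf v_\hbar)$ solves \eqref{eq:jacobi} up to an error $o(1)$.

At time zero, $\mathbf r_\hbar=e$. Also $-i\hbar(\nabla_1-\nabla_2)\Psi_0=i(x_1-x_2)\Psi_0$, which does not contribute to the real part. Since $\alpha_0$ is real, $\nabla\mathbb A_{\alpha_0}(0)=0$, and \eqref{eq:linear} gives $\mathbf v_\hbar(0)=o(1)$. By Gr\"onwall's lemma, $\mathbf r_\hbar(t)\to\mathbf r(t)$. Finally,
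\[
|\mathbf r_\hbar(t)|^2\le\hbar^{-1}\|(x_1-x_2)\Psi_t\|^2\le2\hbar^{-1}\|(\bx-q(t))\Psi_t\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (1)]
The point $u_0=0$ is stationary. By \eqref{eq:V}, $\nabla^2V(0)$ has negative trace. Let $e$ be a unit eigenvector with negative eigenvalue. Then \eqref{eq:jacobi} becomes $\ddot{\mathbf r}=-2N\nabla^2V(0)\mathbf r$, and $\mathbf r(t)=\cosh(c't)\,e$ for some $c'>0$. Lemma~\ref{lem:jacobi} gives the claim with $c=2c'$.
\end{proof}

\begin{proof}[Proof of part (2)]
We construct a solution with $\bar q(t)=2te_3$. High modes that are almost resonant with this motion produce a large field gradient. Low modes with the same Doppler frequencies cancel the force that the high modes exert.

\medskip
\noindent\textbf{The cutoff.}
Choose $T_1\ge4$ and $T_{n+1}>2T_n$ so large that
\begin{equation}\label{eq:Tn}
2^{-n}T_n^\gamma\ge\Theta(2T_n)+n+3 .
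\end{equation}
Put $\Lambda_n=T_n^{2/(3-2\sigma)}\ge4$ and $m_n=4^{-n}T_n^{-2}$. Let $\omega(k)=|k|-2k^3$, where $k^3$ is the third component of $k$. Let $\vartheta$ and $\varphi$ be the polar and azimuthal angles. Define the pairwise disjoint sets
\begin{align*}
\Sigma_n^+&=\{\Lambda_n\le|k|\le2\Lambda_n,\ -2/T_n\le\omega\le-1/T_n\},\\
\Sigma_n^-&=\{1\le|k|\le2,\ -2/T_n\le\omega\le-1/T_n\}.
\end{align*}
On these sets $\cos\vartheta=(1-\omega/|k|)/2\in[1/2,3/4]$, and each is a box in the coordinates $(|k|,\omega,\varphi)$.

Choose $\hat\kappa\ge0$ on each $\Sigma_n^\pm$ so that the measure
\[
\mathrm d\mathsf m=\hat\kappa(k)^2\sin^2\vartheta\dd k\qquad\text{on }\R^3
\]
is there a constant multiple of $\mathrm d|k|\dd\omega\dd\varphi$, with total mass $m_n$. Extend $\hat\kappa$ evenly to the reflected sets $-\Sigma_n^\pm$, and by zero elsewhere. Then $\hat\kappa$ is real, even, independent of $\varphi$ and supported in $|k|\ge1$. Since $\sum_nm_n\Lambda_n^{3-2\sigma}<\infty$, Assumption~\ref{ass} holds. On the reflected sets, $k^3<0$ and $\omega\ge|k|$.

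\medskip
\noindent\textbf{The solution.}
Let $\varsigma=\pm1$ on $\Sigma_n^\pm$ and $\varsigma=0$ elsewhere. Define
\[
q_j(t)=2te_3,\qquad \tp_j=e_3,\qquad
\alpha_t=2N\,G^3_{2te_3}\,\Xi_t,\qquad \Xi_t=\frac{1-\varsigma e^{-i\omega t}}{\omega},
\]
and $p_j=e_3+\mathbb A_{\alpha_t}(q_j)$.

We have $\Xi_0=0$ on $\Sigma_n^+$, $|\Xi_0|\le2T_n$ on $\Sigma_n^-$, and $|\Xi_0|\le1/|k|$ on the reflected sets. Since $\sum_nm_nT_n^2<\infty$, the real-valued function $\alpha_0$ belongs to $\hh^\sigma$. The identity $i\dot\Xi=\omega\Xi-1$ is the field equation in \eqref{eq:NM}. By \eqref{eq:duhamel}, $\alpha\in C(\R;\hh^\sigma)\cap C^1(\R;\hh^{\sigma-1})$.

We have $\sum_\lambda\epsilon_\lambda\epsilon_\lambda^3=e_3-kk^3/|k|^2$. Integrating over $\varphi$ shows that $F_{\alpha_t}=0$ on the axis $\R e_3$, and that
\begin{equation}\label{eq:Eaxis}
\mathbb E_{\alpha_t}\big((2t+z)e_3\big)=-2N\,e_3\int\Imm\big(e^{ik^3z}\,\Xi_t\big)\dd\mathsf m .
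\end{equation}
At $z=0$ the integral equals $\int\varsigma\,\omega^{-1}\sin(\omega t)\dd\mathsf m$. This vanishes, because $\omega$ has the same distribution under $\mathsf m$ on $\Sigma_n^+$ as on $\Sigma_n^-$. Since also $\nabla V(0)=0$, equation \eqref{eq:Lorentz} holds. So we have a solution of \eqref{eq:NM}.

\medskip
\noindent\textbf{The instability.}
By axial symmetry, $e_3$ is an eigenvector of $\nabla^2V(0)$, with eigenvalue $\partial_3^2V(0)\le0$. For $e=e_3$, the solution of \eqref{eq:jacobi} is therefore $\mathbf r=\varrho e_3$, where
\[
\ddot\varrho=Q(t)\varrho,\qquad\varrho(0)=1,\qquad\dot\varrho(0)=0 .
\]
By \eqref{eq:Eaxis},
\[
Q(t)=-2N\partial_3^2V(0)+4N\int\Big(-\frac{k^3}{\omega}\Big)\big(1-\varsigma\cos\omega t\big)\dd\mathsf m .
\]
On the sets that carry $\mathsf m$, the numbers $k^3$ and $\omega$ have opposite signs. So the integrand is nonnegative and $Q\ge0$. Hence $\varrho\ge1$ and $\dot\varrho\ge0$ at all times.

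For $t\in[T_n,2T_n]$ and $k\in\Sigma_n^+$ we have $|\omega|t\in[1,4]$, $k^3\ge\Lambda_n/2$ and $|\omega|\le2/T_n$. Thus, on this time interval,
\[
Q(t)\ge N(1-\cos1)\,\Lambda_nT_nm_n\ge4^{-n-1}T_n^\theta .
\]
Comparison with the constant coefficient equation gives $\varrho(2T_n)\ge\cosh(2^{-n-1}T_n^\gamma)$. By Lemma~\ref{lem:jacobi} and \eqref{eq:Tn}, the times $t_n=2T_n$ satisfy
\[
\mathcal V(t_n)\ge\tfrac18\exp\big(2^{-n}T_n^\gamma\big)\ge e^{n+\Theta(t_n)} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH} Z.~Ammari, M.~Falconi, F.~Hiroshima, \emph{Towards a derivation of Classical ElectroDynamics of charges and fields from QED}, arXiv:2202.05015.

\bibitem{AMZ} Z.~Ammari, J.~Malartre, M.~Zerzeri, \emph{Higher-order approximation of coherent state dynamics in self-interacting quantum field theories}, arXiv:2603.06026.

\bibitem{AJN} L.~Amour, L.~Jager, J.~Nourrigat, \emph{Infinite dimensional semiclassical analysis and applications to a model in NMR}, arXiv:1705.07097.

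\bibitem{BP} I.~Ben Porat, \emph{The magnetic Liouville equation as a semi-classical limit}, arXiv:2210.04375.

\bibitem{CC} E.~C\'ardenas, T.~Chen, \emph{Tracer particles coupled to an interacting boson gas}, J. Funct. Anal. (2022), 109403.

\bibitem{CH} J.~Cotler, F.~Hern\'andez, \emph{An Egorov theorem for Wasserstein distances}, arXiv:2509.07185.

\bibitem{DFPP} D.-A.~Deckert, J.~Fr\"ohlich, P.~Pickl, A.~Pizzo, \emph{Effective dynamics of a tracer particle interacting with an ideal Bose gas}, Comm. Math. Phys. 328 (2014), 597--624.

\bibitem{GP} F.~Golse, T.~Paul, \emph{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Ration. Mech. Anal. 223 (2017), 57--94.

\bibitem{HH} D.~Hasler, I.~Herbst, \emph{On the self-adjointness and domain of Pauli--Fierz type Hamiltonians}, Rev. Math. Phys. 20 (2008), 787--800.

\bibitem{Hepp} K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. 35 (1974), 265--277.

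\bibitem{Hiroshima} F.~Hiroshima, \emph{Self-adjointness of the Pauli--Fierz Hamiltonian for arbitrary values of coupling constants}, Ann. Henri Poincar\'e 3 (2002), 171--201.

\bibitem{JL} L.~Jougla, N.~Leopold, \emph{Classical limit of the Pauli--Fierz dynamics}, arXiv:2605.00228.

\bibitem{Knowles} A.~Knowles, \emph{Limiting dynamics in large quantum systems}, doctoral thesis, ETH Z\"urich, 2009.

\bibitem{LP} D.~Lazarovici, P.~Pickl, \emph{A mean field limit for the Vlasov--Poisson system}, Arch. Ration. Mech. Anal. 225 (2017), 1201--1231.

\bibitem{Malartre} J.~Malartre, \emph{An Egorov-type theorem for analytic Wick observables in quantum field theory}, arXiv:2610.39806.

\end{thebibliography}

\end{document}
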